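\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Convergent covariant transition amplitudes in loop quantum cosmology without a regulator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known spinfoam expansions of Loop Quantum Cosmology are either nonlocal or depend on a regulator that cannot be removed term by term. We construct an expansion that is local and uses neither a regulator nor a clock. Its face amplitudes are phases and its vertex amplitudes are entries of unitary matrices. Both are explicit functions of a few neighbouring matrix elements of the constraint, and both are independent of the lapse. We prove that the expansion converges to the exact group-averaged inner product for flat FLRW universes with a massless scalar field, barotropic fluids or a positive subcritical cosmological constant, and for the Fourier modes of Bianchi I. In the absence of fluids, the error at order $L$ is $o(L^{-s})$ for every $s<2$. With amplitudes of larger but finite range, the sum over individual histories converges absolutely, and geometrically in the number of recollapses. The regulated sum, in contrast, is not absolutely convergent for any value of its regulator.
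\end{abstract}

A spinfoam model should express the physical inner product of the canonical theory as a sum over discrete histories, each weighted by a product of local factors. Loop Quantum Cosmology allows us to test this idea, because its constraint is a known difference operator. Once the conserved momenta are fixed, the constraint acts on wave functions of the volume $n=1,2,\dots$ as
\begin{equation}\label{C}
(C\psi)_n=b_n\psi_n-a_n\psi_{n+1}-a_{n-1}\psi_{n-1},
\end{equation}
with $b_n$ real, $a_n>0$ and $a_0=0$. The quantity to be reproduced is the group average
\begin{equation}\label{GA}
\begin{split}
\langle n_F|n_0\rangle_{\rm phy}&=\lim_{\delta\downarrow0}\frac1{2\pi}\int d\alpha\,e^{-\delta|\alpha|}\langle n_F|e^{i\alpha C}|n_0\rangle\\
&=\lim_{\delta\downarrow0}\frac1\pi\im\,\langle n_F|(C-i\delta)^{-1}|n_0\rangle .
\end{split}
\end{equation}

Ashtekar, Campiglia and Henderson \cite{ACH} obtained a vertex expansion by integrating over the momentum of a scalar field, and the construction was extended to Bianchi I in \cite{CHN}. These amplitudes are nonlocal, and the derivation assumes that the sum commutes with the group average. Following \cite{RV}, Henderson, Rovelli, Vidotto and Wilson-Ewing \cite{HRVW} restored locality by keeping $\delta>0$. For \eqref{C}, their expansion, which is the general covariant path integral of \cite{V}, reads
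\begin{equation}\label{old}
\frac1\pi\im\sum_{M=0}^\infty\ \sum_{n_1,\dots,n_{M-1}}\frac{\prod_{j=1}^M a_{\min(n_{j-1},n_j)}}{\prod_{j=0}^M(b_{n_j}-i\delta)},
\end{equation}
where the histories move by unit steps from $n_0$ to $n_M=n_F$. The regulator is essential here, since at $\delta=0$ every term of the sum is real. It also makes the weight of a history depend on the lapse. The convergence of \eqref{old} was left open in \cite{HRVW}. Craig and Singh \cite{CS} later questioned whether the expansion of \cite{ACH} admits any controlled truncation.

Here we give a local expansion that has no regulator, is independent of the lapse, and provably converges to \eqref{GA}. The idea is to colour each face with a direction, expanding or contracting, as well as a volume.

Several ingredients come from elsewhere. Summing multiple reflections of WKB waves is due to Bremmer \cite{Br}; see \cite{At} for convergence and \cite{Wi} for a use in cosmology. Gnutzmann and Smilansky \cite{GS} rewrite a finite Hermitian matrix as a unitary evolution on directed edges. Our use of the Wiener algebra follows Baxter's theorem on orthogonal polynomials \cite{Ba}. Outgoing solutions and limiting absorption for growing Jacobi matrices are studied in \cite{Ya}, and the limit $\delta\to0$ below is an instance of a criterion in \cite{ELS}. What is new is the lapse-independent local rule \eqref{rule}, the resulting spinfoam sum, and the proof that it converges to the physical inner product of the cosmological models.

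\section{A local amplitude for Loop Cosmology}

Call \emph{link} $n$ the pair $\{n,n+1\}$. A \emph{polarization} assigns to each link a number $m_n=|m_n|e^{i\theta_n}$ with $w_n=\im m_n>0$. It is a local guess for the ratio $a_n\psi_{n+1}/\psi_n$ in an expanding wave. For an exact solution this ratio obeys
\[
m_n=\Phi_n(m_{n-1}),\qquad \Phi_n(m)=b_n-a_{n-1}^2/m .
\]
Each $\Phi_n$ with $n\ge2$ is an isometry of the upper half-plane for the pseudo-hyperbolic distance $d(x,y)=|x-y|/|\bar x-y|$.

Given a polarization, put $m'_n=a_{n-1}^2/\bar m_{n-1}$, with $m'_1=0$, and define
\begin{equation}\label{S}
\begin{gathered}
g_n=\frac1{b_n-m_n-m'_n},\qquad v_n=(v_n^+,v_n^-)=\big(\sqrt{\im m_n},\sqrt{\im m'_n}\big),\\
S_n=-1-2i\,g_n\,v_nv_n^{T}.
\end{gathered}
\end{equation}
The index $+$ refers to the link above $n$ and the index $-$ to the link below. At $n=1$ we keep only the $+$ component.

Since $\im g_n^{-1}=-|v_n|^2$, the matrix $S_n$ has eigenvalue $-g_n/\bar g_n$ on $v_n$ and $-1$ on its orthogonal complement. It is therefore unitary. The entry $S_n^{++}$ describes a bounce at volume $n$, the entry $S_n^{--}$ a recollapse, and $S_n^{+-}=S_n^{-+}$ a passage. For $n\ge2$, substitution in \eqref{S} gives
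\begin{equation}\label{r}
\begin{gathered}
r_n:=|S_n^{++}|=|S_n^{--}|=d\big(\Phi_n(m_{n-1}),m_n\big),\\
S_n^{+-}=(1+S_n^{--})\,v_n^+/v_n^-\ne0 .
\end{gathered}
\end{equation}

A history is a sequence $h=(n_0,\dots,n_M=n_F)$ of positive integers with unit steps. Its $M$ steps are the faces, and a face on link $n$ has amplitude $A_f=e^{i\theta_n}$. Its $M-1$ interior points are the vertices. The vertex $n_j$ has amplitude $A_v=S_{n_j}^{\epsilon'\epsilon}$, where $\epsilon=n_{j-1}-n_j$ and $\epsilon'=n_{j+1}-n_j$. The two ends contribute
\[
B_h=-2i\;g_{n_0}v_{n_0}^{\epsilon_0}\;g_{n_F}v_{n_F}^{\epsilon_F},\qquad \epsilon_0=n_1-n_0,\quad \epsilon_F=n_{M-1}-n_F .
\]
The term of order $M$ is the finite sum
\begin{equation}\label{W}
W_M(n_F,n_0)=\sum_{h\text{ with }M\text{ faces}}B_h\prod_fA_f\prod_vA_v,\qquad W_0=g_{n_0}\delta_{n_Fn_0}.
\end{equation}

It remains to choose the polarization. An exact solution of $m_n=\Phi_n(m_{n-1})$ would make all $r_n$ with $n\geq2$ vanish, but finding the right one means solving the constraint out to infinite volume. We use instead a formula involving only nearby matrix elements. Set
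\begin{equation}\label{q}
q_n=\frac{4a_n^2}{b_nb_{n+1}}-1,\qquad \mu_n=\Big(\frac{q_{n+1}}{q_{n-1}}\Big)^{1/4},\qquad c_n=\frac{1-\mu_n}{2\sqrt{\mu_nq_n}} .
\end{equation}
If $q_{n-1},q_n,q_{n+1}$ are defined and positive and $|c_n|<1$, we take
\begin{equation}\label{rule}
m_n=\frac{b_n}2(1+y_n),\qquad y_n=\sqrt{\frac{q_n}{\mu_n}}\Big(c_n+i\sgn(b_n)\sqrt{1-c_n^2}\Big).
\end{equation}
On all other links we take $m_n=i|b_n|$, or $m_n=i$ if $b_n=0$. We call this the \emph{local rule}. With it, the vertex at $n$ depends only on the matrix elements of $C$ between the volumes $n-2,\dots,n+2$.

To see where \eqref{rule} comes from, note that in the variable $y$ the exact recursion reads $(1-y_{n+1})(1+y_n)=1+q_n$. The rule solves $(1-\mu_ny_n)(1+y_n)=1+q_n$. Hence, where it applies on two consecutive links,
\begin{equation}\label{ry}
r_{n+1}=d(\mu_ny_n,\,y_{n+1}).
\end{equation}
The simpler choice $\mu_n=1$ would give $r_n\sim1/2n$ for a massless scalar field, which is not summable.

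A change of lapse replaces $C$ by $N^{1/2}CN^{1/2}$, with $N$ a positive function of the volume. It leaves $q_n$ unchanged. Provided no $b_n$ vanishes, it multiplies $m_n$, $m'_n$ and $g_n^{-1}$ by $N_n$. Therefore \emph{every face and vertex amplitude is independent of the lapse}. Only $B_h$ and $W_0$ change, by the factor $(N_{n_0}N_{n_F})^{-1/2}$ that rescales the boundary states.

The following lemma connects these amplitudes with the constraint. It holds for any polarization.

\begin{lemma}\label{L}
Let $J_n$ be a source. The solutions $I_n^\pm,O_n^\pm$ of
\begin{equation}\label{net}
I_n^+=e^{i\theta_n}O_{n+1}^-,\qquad I_{n+1}^-=e^{i\theta_n}O_n^+,\qquad O_n=S_nI_n+g_nJ_nv_n
\end{equation}
correspond one-to-one to the solutions of $C\psi=J$, through $\psi_n=g_n(J_n-2i\,v_n\cdot I_n)$. Moreover
\begin{equation}\label{OI}
O_n^+=\frac{a_n\psi_{n+1}-\bar m_n\psi_n}{2i\sqrt{w_n}},\qquad I_n^+=\frac{m_n\psi_n-a_n\psi_{n+1}}{2i\sqrt{w_n}},
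\end{equation}
and the flux is $a_n\im(\bar\psi_n\psi_{n+1})=|O_n^+|^2-|I_n^+|^2$.
\end{lemma}

\begin{proof}
With this definition of $\psi$, the last equation of \eqref{net} says $O_n+I_n=v_n\psi_n$. On link $n$ this gives
\[
O_n^++I_n^+=\sqrt{w_n}\,\psi_n,\qquad e^{i\theta_n}O_n^++e^{-i\theta_n}I_n^+=\frac{a_n\sqrt{w_n}}{|m_n|}\,\psi_{n+1}.
\]
These equations are equivalent to \eqref{OI}, from which the flux formula follows. They also give
\[
2iv_n^+I_n^+=m_n\psi_n-a_n\psi_{n+1},\qquad 2iv_n^-I_n^-=m'_n\psi_n-a_{n-1}\psi_{n-1}.
\]
Thus $g_n^{-1}\psi_n+2i\,v_n\cdot I_n=(C\psi)_n$, and the definition of $\psi$ becomes $C\psi=J$. Each step can be reversed.
\end{proof}

Write the first two equations of \eqref{net} as $I=PO$, and let $S=\bigoplus_nS_n$. Then $U=SP$ is unitary. If $\xi$ is the vector $g_{n_0}v_{n_0}$ placed at $n_0$, then for $M\ge1$
\begin{equation}\label{WU}
W_M=-2i\,g_{n_F}\,v_{n_F}\cdot(PU^{M-1}\xi)_{n_F}.
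\end{equation}

\section{Convergence of the sum over histories}

We now show that \eqref{W} sums to the physical inner product when reflections are rare at large volume. Put $\Theta_n=\sum_{j<n}\theta_j$.

\begin{theorem}\label{T1}
Suppose that a polarization satisfies $\sum_{n\ge2}n^sr_n<\infty$ for some $s\ge0$.

\emph{(a)} For all $n_0,n_F$ we have $\sum_M(1+M)^s|W_M|<\infty$. In particular, stopping at order $L$ gives an error $o(L^{-s})$.

\emph{(b)} Suppose also that
\begin{equation}\label{E}
\tau_L:=\sum_{n\le L}\frac1{w_n}\to\infty,\qquad \sum_{n\le L}\frac{e^{2i\Theta_n}}{w_n}=o(\tau_L).
\end{equation}
Then $C$ is essentially self-adjoint on finite sequences, the limit \eqref{GA} exists, and
\begin{equation}\label{main}
\langle n_F|n_0\rangle_{\rm phy}=\frac1\pi\im\sum_{M=0}^\infty W_M(n_F,n_0).
\end{equation}

\emph{(c)} Choose $R$ with $\sum_{n\ge R+2}r_n\le\frac12$, and replace $m_n$ by
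\[
m_n^{(R)}=\Phi_{n+1}^{-1}\circ\dots\circ\Phi_{n+R}^{-1}(m_{n+R}).
\]
The value of $\sum_MW_M$ is unchanged, and the sum over individual histories now converges absolutely. The histories with $j$ recollapses have total absolute weight $O((3/4)^j)$.
\end{theorem}

\begin{proof}[Proof of (a)]
Let $\mathcal A$ be the Banach algebra of power series $\sum x_Mz^M$ with norm $\sum(1+M)^s|x_M|$. By the Wiener--Gelfand lemma, an element with no zero in $|z|\le1$ is invertible in $\mathcal A$. Give each face an extra factor $z$. We must show that $\sum W_Mz^M\in\mathcal A$.

Let $E_L(z)$ be the sum of the face and vertex products over the histories that leave $L$ upwards and end at their first return to $L$. Such an excursion is determined by its turning points $l_1,\dots,l_{2j-1}>L$. Its length is at most $2\sum l_i$, and its amplitude has modulus at most $\prod r_{l_i}$. Since $1+2\sum l_i\le\prod(1+2l_i)$, we obtain, once $\varepsilon_L<1$,
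\[
\|E_L\|\le\sum_{j\ge1}\varepsilon_L^{2j-1},\qquad \varepsilon_L=\sum_{n>L}(1+2n)^sr_n .
\]
So $\|E_L\|\to0$. Fix $L\ge n_0,n_F$ with $\|E_L\|<1$.

The formal series $O(z)=\sum_jz^jU^j\xi$ and $I(z)=zPO(z)$ satisfy $O=SI+\xi$. Splitting a history at its last departure from $L$ gives $I_L^+=E_LO_L^+$. This closes the equations on the volumes $n\le L$. We get a finite linear system for $O$, with coefficients in $\mathcal A$.

We claim that its determinant has no zero in $|z|\le1$. At $z=0$ it equals $1$. For $0<|z|\le1$, take a solution of the homogeneous system. Unitarity of the $S_n$ gives
\[
\sum_{n\le L}|O_n|^2=\sum_{n\le L}|I_n|^2\le\sum_{n\le L}|O_n|^2-\big(1-|E_L(z)|^2\big)|O_L^+|^2 .
\]
Hence $O_L^+=I_L^+=0$. Whenever $O_n^+=I_n^+=0$ with $n\ge2$, the condition $S_n^{+-}\ne0$ forces $I_n^-=0$. Then $O_n^-=0$, and so $O_{n-1}^+=I_{n-1}^+=0$. The solution vanishes by induction, which proves the claim.

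Cramer's rule now puts the components of $O$ and $I$ in $\mathcal A$, and \eqref{WU} gives (a).
\end{proof}

Before proving (b) and (c) we identify the sum $G(n,n_0)=\sum_MW_M(n,n_0)$. Set $z=1$ and write $E_n=E_n(1)$. By Lemma \ref{L}, $G(\cdot,n_0)$ solves the constraint with unit source at $n_0$. It also satisfies $I_n^+=E_nO_n^+$ for large $n$, where $E_n\to0$.

Let $u=G(\cdot,1)$. Its flux $F=a_n\im(\bar u_nu_{n+1})$ is independent of $n$, and equals $|O_n^+|^2(1-|E_n|^2)$ for large $n$. It is positive, since otherwise $u$ would vanish at two consecutive volumes and hence identically.

Let $\varphi$ be the real solution of $C\varphi=0$ with $\varphi_1=1$. Then
\begin{equation}\label{G}
G(n,n_0)=\varphi_{\min(n,n_0)}\,u_{\max(n,n_0)}.
\end{equation}
Indeed, both sides solve the same equation and obey $I_n^+=E_nO_n^+$ at large $n$. Their difference is a multiple of $\varphi$. But $\varphi$ has $|I_n^+|=|O_n^+|\ne0$, so the multiple is zero.

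For the solution $u$ and large $n$, equation \eqref{net} gives
\[
(1-S_n^{++}E_n)\,O_n^+=S_n^{+-}e^{i\theta_{n-1}}O_{n-1}^+ .
\]
By \eqref{r}, the phase of $e^{-i\Theta_n}O_n^+$ changes by $O(r_n)$ at each step, so it converges. Also $|O_n^+|^2\to F$ and $\sqrt{w_n}\,u_n=(1+E_n)O_n^+$. Therefore
\begin{equation}\label{u}
u_n=w_n^{-1/2}e^{i\Theta_n}\big(K+o(1)\big),\qquad |K|^2=F .
\end{equation}

\begin{proof}[Proof of (b)]
From \eqref{E} and \eqref{u},
\begin{equation}\label{Eu}
\sum_{n\le L}|u_n|^2\to\infty,\qquad \sum_{n\le L}u_n^2=o\Big(\sum_{n\le L}|u_n|^2\Big).
\end{equation}
If $C$ were not essentially self-adjoint, every solution of the recurrence would be square summable (Weyl's alternative \cite{Te}). The first relation excludes this.

Let $\psi=(C-i\delta)^{-1}|1\rangle$. Define $X_n,Y_n$ by $\psi_j=X_nu_j+Y_n\bar u_j$ for $j=n,n+1$. Computing the flux of $\psi$ in two ways gives
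\[
F\big(|X_n|^2-|Y_n|^2\big)=\delta\sum_{j>n}|\psi_j|^2>0 .
\]
Thus $\rho_n=Y_n/X_n$ lies in the unit disc. Put $\varepsilon=\delta/2F$. For $n\ge2$, variation of constants gives $X_n-X_{n-1}=-\varepsilon\bar u_n\psi_n$ and $Y_n-Y_{n-1}=\varepsilon u_n\psi_n$. It follows that
\begin{equation}\label{ric}
\rho_n-\rho_{n-1}=\varepsilon\big[u_n^2+(\rho_n+\rho_{n-1})|u_n|^2+\rho_n\rho_{n-1}\bar u_n^2\big].
\end{equation}

Let $t_n=\varepsilon\sum_{j=2}^n|u_j|^2$ and $\zeta_n=\varepsilon\sum_{j=2}^nu_j^2$. Fix $T>0$, let $L$ be the first index with $t_L\ge T$, and put $\eta=\max_{n\le L}|\zeta_n|$. For $n\le L$ we have $t_n-t_{n-1}=|\zeta_n-\zeta_{n-1}|\le2\eta$, so $t_L\le T+2\eta$. By \eqref{Eu}, for each $\chi>0$ there is a constant $K_\chi$, independent of $\delta$, with
\[
\eta\le\varepsilon K_\chi+\chi(T+2\eta).
\]
Hence $\eta\to0$ as $\delta\to0$.

Interpolate $\rho$ linearly in $t$ between the values $\rho(t_n)=\rho_n$, and sum \eqref{ric} up to $n\le L$. The first term contributes at most $\eta$. The second contributes exactly $2\int_0^{t_n}\rho\,dt$. Since $|\rho_j-\rho_{j-1}|\le4(t_j-t_{j-1})$, summation by parts bounds the third by $\eta(1+8t_L)$. Between the nodes the additional error is $O(\eta)$. So, uniformly for $0\le t\le T$,
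\[
\rho(t)=\rho_1+2\int_0^t\rho\,dt'+o(1)\qquad(\delta\to0).
\]
Gronwall's inequality gives $\rho(T)=\rho_1e^{2T}+o(1)$. Since $|\rho(T)|\le1$, we find $\limsup|\rho_1|\le e^{-2T}$. As $T$ is arbitrary, $\rho_1\to0$.

Thus $\psi_2/\psi_1\to u_2/u_1$, and $\psi_1=(b_1-i\delta-a_1\psi_2/\psi_1)^{-1}\to u_1$. The recurrence then gives $\psi_n\to u_n$ for every $n$. The kernel of $(C-i\delta)^{-1}$ is $\varphi^\delta_{\min}\psi_{\max}$, where $(C-i\delta)\varphi^\delta=0$ and $\varphi_1^\delta=1$. It therefore tends to \eqref{G}, which proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of (c)]
The maps $\Phi_n$ are isometries, so \eqref{r} gives $r_n^{(R)}=r_{n+R}$ for $n\ge2$. In particular (a) applies to the new polarization.

The ratios $m_n^u=a_nu_{n+1}/u_n$ form an exact orbit of the maps $\Phi_n$. By \eqref{OI}, $d(m_n^u,m_n)=|E_n|\to0$, and hence
\[
d(m_n^u,m_n^{(R)})=d(m_{n+R}^u,m_{n+R})\to0 .
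\]
Two exact orbits stay at constant distance, so only one can approach a given polarization. The two polarizations therefore give the same $m_1^u$, the same $u_1=(b_1-m_1^u)^{-1}$, and the same $G$.

A history with given ends is determined by its first direction and its turning points, which alternate between recollapses and bounces. Summed over its location, a recollapse has absolute weight at most $\frac12$. A bounce has weight at most $\frac32$, including the total reflection at $n=1$. All other bulk factors have modulus at most one. A history with $j$ recollapses has at most $j+1$ bounces, so the total weight is $O\big((\frac12)^j(\frac32)^{j}\big)$.
\end{proof}

\section{The cosmological models}

The hypotheses of Theorem \ref{T1} can be read off from the behaviour of the constraint at large volume. Call a sequence \emph{regular} if, for large $n$, it is given by a convergent Laurent series in a root $n^{-1/p}$, with finitely many positive powers of $n$. Regular sequences are closed under shifts, rational operations, conjugation and roots of positive sequences. If $x_n=O(n^\omega)$ is regular, its first difference is $O(n^{\omega-1})$. If $x_n$ has a finite limit, its first difference is $O(n^{-1-1/p})$.

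\begin{theorem}\label{T2}
Let $a_n$ and $b_n$ be regular, with $a_n\asymp n^\nu$ and $q_n\sim Q\,n^{\gamma-2}$. Assume either $\gamma>0$ and $Q>0$, or $\gamma=0$ and $Q>\frac14$. Use the local rule, and put $\kappa=\max(0,1-\gamma/2)$.

\emph{(i)} We have $r_n=O(n^{-1-\beta})$ for some $\beta>0$, so parts (a) and (c) of Theorem \ref{T1} hold for every $0\le s<\beta$. If $q_n$ is an even Laurent series in $x=n+\frac12$, one can take $\beta=2$.

\emph{(ii)} If $\nu=1+\kappa$, or if $\gamma>0$ and $\nu<1+\kappa$, then \eqref{E} and hence \eqref{main} hold.
\end{theorem}

\begin{proof}
From \eqref{q},
\[
c_n=q_n^{-1/2}\sinh\Big(\frac18\log\frac{q_{n-1}}{q_{n+1}}\Big)=\Big(\frac{2-\gamma}{4\sqrt Q}+o(1)\Big)n^{-\gamma/2}.
\]
So $c_n$ is regular and has a limit in $(-1,1)$, and \eqref{rule} applies on all large links. The moduli of the two arguments in \eqref{ry} satisfy
\[
\log\frac{|y_{n+1}|}{|\mu_ny_n|}=-\frac18\log\frac{q_{n+2}\,q_n^3}{q_{n+1}^3\,q_{n-1}}=O(n^{-3}).
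\]
Their phases differ by $O(|c_{n+1}-c_n|)$ and stay away from $0$ and $\pi$. Hence
\[
r_{n+1}=O\big(|c_{n+1}-c_n|+n^{-3}\big),
\]
which gives the first claim of (i).

If $q_n$ is even in $x$, then $\gamma$ is an even integer and $\log(q_{n-1}/q_{n+1})$ is an odd series in $1/x$. For $\gamma=0$, $c_n$ is a series in $x^{-2}$. For $\gamma=2$ it is $O(n^{-3})$, and for $\gamma\ge4$ it is $O(n^{-2})$. In each case $c_{n+1}-c_n=O(n^{-3})$.

For (ii), note that $|\im y_n|\asymp|y_n|\asymp\sqrt{q_n}$ and $|b_n|\asymp a_n/\sqrt{1+q_n}$. Thus
\begin{equation}\label{theta}
\sin\theta_n\asymp n^{-\kappa},\qquad w_n\asymp n^{\nu-\kappa}.
\end{equation}
The sequence $D_n=1/[w_n(e^{2i\theta_n}-1)]$ is regular and of order $n^{2\kappa-\nu}$. Summation by parts gives
\[
\sum_{n\le L}\frac{e^{2i\Theta_n}}{w_n}=\sum_{n\le L}D_n\big(e^{2i\Theta_{n+1}}-e^{2i\Theta_n}\big)=O\big(1+L^{2\kappa-\nu}\big).
\]
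If $\nu=1+\kappa$, this is bounded while $\tau_L\asymp\log L$. If $\nu<1+\kappa$ and $\gamma>0$, then $\kappa<1$, and $\tau_L\asymp L^{1+\kappa-\nu}$ again dominates.
\end{proof}

Consider first the flat FLRW universe in the lapse proportional to the volume. Take the solvable constraint \cite{ACS,ACH} and add a cosmological constant and fluids. Up to an overall constant,
\[
a_n=(n+\tfrac12)\sqrt{n(n+1)},\qquad b_n=(2-\ell)n^2-k^2-\sum_ie_i\,n^{\gamma_i}.
\]
Here $k=p_\phi/\sqrt{12\pi G}$, and $\ell$ is proportional to $\Lambda$, with critical value $\ell=4$. Each term with $e_i>0$ and rational $0<\gamma_i<2$ describes a fluid whose pressure is $1-\gamma_i$ times its density.

For $\ell=0$, $k\ne0$ and no fluid,
\[
1+q_n=\Big(1+\frac1{4n(n+1)}\Big)\Big(1-\frac{k^2}{2n^2}\Big)^{-1}\Big(1-\frac{k^2}{2(n+1)^2}\Big)^{-1}.
\]
So $\gamma=0$, $Q=k^2+\frac14$ and $\nu=2=1+\kappa$. The identity \eqref{main} holds for every nonzero scalar momentum.

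For $\ell=0$ with fluids, $\gamma$ is the largest $\gamma_i$ and $Q>0$. For $0<\ell<4$ and $\ell\ne2$, we have $\gamma=2$ and $Q=4(2-\ell)^{-2}-1>0$. For $\ell=2$ with some matter present, $\gamma>2$ and $Q>0$. In all these cases \eqref{main} holds in proper time, that is, for $N_n=1/n$, which gives $\nu=1$.

Consider next the vacuum Bianchi I constraint of \cite{AWE,HRVW}, and the modes $\lambda_1^{ik_1}\lambda_2^{ik_2}\psi_n$ in its anisotropy variables. These modes decompose the operator when $\log\lambda_1$ and $\log\lambda_2$ carry the Lebesgue measure. Put $k_3=0$ and $x=n+\frac12$, and let $\sigma^2$ be the variance of $k_1,k_2,k_3$. Inserting the modes in Eqs.~(2.10)--(2.11) of \cite{HRVW}, and removing the phases of the off-diagonal elements by a diagonal unitary, gives \eqref{C} up to a constant, with
\begin{align*}
a_n&=x\sqrt{n(n+1)}\,|Z_n|,\qquad Z_n=\frac16\sum_{i\ne j}\Big(\frac{n+1}{x}\Big)^{ik_i}\Big(\frac xn\Big)^{ik_j},\\
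b_n&=\frac16\sum_{i\ne j}\sum_\pm n\big(n\pm\tfrac12\big)\cos\Big[(k_i-k_j)\log\Big(1\pm\frac1{2n}\Big)\Big]-\ell n^2 .
\end{align*}
Each $Z_n$ is a nonzero analytic function of $(k_1,k_2)$. Almost every mode therefore has $\sigma\neq0$ and $a_n>0$ for all $n$. Expanding at large volume,
\[
|Z_n|^2=1-\frac{\sigma^2}{4x^2}+O(x^{-4}),\qquad b_n=(2-\ell)n^2-\frac{3\sigma^2}4+O(n^{-2}).
\]
For $\ell=0$ this gives $\gamma=0$ and $Q=\frac14+\frac12\sigma^2$. For $0<\ell<4$ it gives $\gamma\ge2$ and $Q>0$. Theorem \ref{T2} applies with the same lapses as before.

In both families, in the absence of fluids, $a_n^2$ is even in $x$ and $b_n$ is even in $n$. Then $q_n$ is even in $x$, and the truncation error is $o(L^{-s})$ for every $s<2$.

The absolute convergence of Theorem \ref{T1}(c) cannot be obtained from the regulated expansion in any of these models.

\begin{proposition}
Under the hypotheses of Theorem \ref{T2}(ii), with $\nu\ge1$, the sum over histories in \eqref{old} is not absolutely convergent for any $\delta>0$.
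\end{proposition}

\begin{proof}
Let $H_n$ be the sum of the moduli over the histories from $n_0$ to $n$. If one $H_n$ is finite then all are, since a history can be extended by a fixed path. In that case, for $n>n_0$, $H$ is a positive solution of the recurrence \eqref{C} with $b_n$ replaced by $\tilde b_n=(b_n^2+\delta^2)^{1/2}$.

The new coefficients satisfy the assumptions of Theorem \ref{T2}(i). If $\gamma>2$, then $\tilde b_n=o(a_n)$ and $\tilde q_n\to\infty$. Otherwise $\tilde q_n-q_n=O(n^{-2\nu})=o(q_n)$.

So the new recurrence has a solution $u$ of the form \eqref{u}, and $H_n=\operatorname{Re}(K'u_n)$ for large $n$ and some constant $K'\neq0$. Positive flux makes the argument of $u_n$ increase by steps in $(0,\pi)$. By \eqref{u} it differs from $\Theta_n$ by a convergent sequence, and $\Theta_n\to\infty$ by \eqref{theta}. Hence $H_n\le0$ infinitely often, a contradiction.
\end{proof}

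The same amplitudes also describe recollapsing universes, such as those with $\ell<0$. Physical states are then normalizable, and an average over the order takes the place of the sum.

\begin{proposition}
For any polarization, let $\|\varphi\|_*^2=\sum_n|a_n\varphi_{n+1}-m_n\varphi_n|^2/2w_n$. Then
\[
\lim_{L\to\infty}\frac1L\sum_{M=1}^LW_M=\frac i2\,\frac{\varphi_{n_F}\varphi_{n_0}}{\|\varphi\|_*^2},
\]
where the right side is zero if the norm is infinite. For the local rule, with $-1<q_n\le0$ at large $n$, the norm is finite exactly when $\sum|b_n|\varphi_n^2<\infty$.
\end{proposition}

\begin{proof}
By the mean ergodic theorem, the averages of $U^{M-1}\xi$ tend to the projection of $\xi$ on $\ker(1-U)$. By Lemma \ref{L}, this kernel is spanned by the vector $O^\varphi$ associated with $\varphi$ if $\|O^\varphi\|=\|\varphi\|_*$ is finite, and is zero otherwise.

The lemma gives $v_n\cdot I_n^\varphi=i\varphi_n/2g_n$, and hence $v_n\cdot O_n^\varphi=-i\varphi_n/2\bar g_n$. Thus $\langle O^\varphi,\xi\rangle=i\varphi_{n_0}/2$, and \eqref{WU} gives the limit. Finally, for $m_n=i|b_n|$, the $n$th term of the norm is
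\[
\tfrac12|b_n|\varphi_n^2+\tfrac18(1+q_n)|b_{n+1}|\varphi_{n+1}^2 .\qedhere
\]
\end{proof}

\section{Comments and further developments}

Equation \eqref{main} has the local form sought in \cite{HRVW,V}, and it is an identity between convergent expressions. The parameter $\delta$ enters only in the definition of its left side.

The bulk amplitudes do not depend on the lapse, so all the lapses allowed by Theorem \ref{T2}(ii) define the same physical inner product, up to the rescaling of the boundary states. For $\Lambda>0$, the constraint in the lapse proportional to the volume is not essentially self-adjoint \cite{KLP}. The sum over histories converges all the same and requires no choice of extension. It reproduces the group average in proper time.

The results have definite limits. They hold at fixed values of the conserved momenta, and the constants in the estimates depend on those values. So does the range $R$ in Theorem \ref{T1}(c), which need not be small. For Bianchi I we have used the Lebesgue inner product for the anisotropies, and we make no claim about the Kronecker inner product used in \cite{HRVW}. We also make no claim about the amplitudes of the full spinfoam theory, from which the other strategy of \cite{V} starts.

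The natural next step is a constraint that does not reduce to a three-term recurrence, such as one with an inflaton potential or with inhomogeneous degrees of freedom. The polarization would then be an operator with positive imaginary part. Whether a local choice with summable reflections exists in that setting remains open.

\end{document}
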